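# Balanced Sequences and the Polynomial Schur Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farmer and Johnson proved that a Banach space is polynomially Schur if its weakly null sequences admit biorthogonal functionals whose spreading models have upper $p$-estimates. They deduced that every space of nontrivial type is polynomially Schur. We obtain both results, with the same degrees, from one short argument with a weaker hypothesis. Beyond the Hahn–Banach theorem, it uses only Ramsey's theorem and the Schur property of $\ell_1$.

## 1. Introduction

Polynomials on a Banach space can detect sequences that linear functionals miss. Carne, Cole and Gamelin [CCG] introduced the spaces in which they detect every sequence that is not norm null. Jaramillo and Prieto [JP] showed that superreflexive spaces belong to this class. Farmer and Johnson [FJ, Theorem 3.3] gave a sufficient condition in terms of spreading models, and verified it for spaces of nontrivial type. This note gives a simpler proof of their theorem and of its application to type.

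Let $X$ be a nonzero real or complex Banach space. An *$N$-homogeneous polynomial* on $X$ is a function $P(x)=A(x,\dots,x)$, where $A$ is a bounded $N$-linear form. The space is *$\mathcal P_N$-Schur* if $\|x_n\|\to0$ whenever $P(x_n)\to0$ for all such $P$. It is *$\mathcal P$-Schur* if $\|x_n\|\to0$ whenever $P(x_n)\to0$ for the homogeneous polynomials of all degrees. For $p>1$ we put $1/p+1/p'=1$. A space has *type $p$* if there is a constant $T$ such that all finite families in it satisfy
$$
\operatorname*{Avg}_{\epsilon_i=\pm1}\Big\|\sum_i\epsilon_iz_i\Big\|\le T\Big(\sum_i\|z_i\|^p\Big)^{1/p}.
$$

The argument of [FJ] starts from a basic subsequence and its biorthogonal functionals. Rosenthal's $\ell_1$ theorem is used to make the functionals weakly null. Their spreading model is then unconditional, and it inherits type by finite representability. The resulting estimate is brought back to the sequence by a logarithmic truncation and a dyadic decomposition, and is then dualized.

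Another route starts from Rakov's theorem [Rk] that type $p$ implies the weak $p$-Banach–Saks property; see [Gr] for a recent proof. One then passes to upper $r$-estimates for $r<p$, a subject treated in [KO] and [GJ]. That route also needs a weakly null sequence in the dual to begin with.

Here the functionals need not be weakly null or biorthogonal, and norming functionals will do. Ramsey's theorem fixes *one* good choice of signs for each length. Exchanging neighbouring indices then shows that *every* choice of signs is good for the differences $f_{2n}-f_{2n-1}$. This observation replaces Rosenthal's theorem and the theory of spreading models. A count of large coordinates finishes the estimate.

Several ingredients are borrowed. The use of Ramsey's theorem and of consecutive differences in this setting goes back to Brunel and Sucheston [BS 1], [BS 2]. A similar exchange of indices is used in model theory to bound alternation along an indiscernible sequence [S, Chapter 2]. The count is the usual proof that weak $\ell_{p'}$ is contained in $\ell_N$ for $N>p'$. Sums of powers of functionals are also the polynomials used in [FJ]. What is offered here is the way these are combined.

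We begin with a routine reduction.

**Lemma 1.1.** *If $X$ is not $\mathcal P_N$-Schur, it contains a normalized weakly null sequence on which every $N$-homogeneous polynomial tends to zero. If $X$ is not $\mathcal P$-Schur, one such sequence serves for all $N$.*

*Proof.* Take a sequence $(x_n)$ witnessing the failure, pass to a subsequence with $\inf\|x_n\|>0$, and set $y_n=x_n/\|x_n\|$. By homogeneity the same polynomials tend to zero on $(y_n)$. These include $f^N$ for every $f\in X^*$, so $(y_n)$ is weakly null. ∎

## 2. Balanced Sequences Produce Polynomials

We use two classical facts.

- *Ramsey's theorem* [Rm]: if the $k$-element subsets of an infinite set are coloured with finitely many colours, then some infinite subset has all its $k$-element subsets of one colour.
- *Schur's theorem* [D, Chapter VII]: weakly null sequences in $\ell_1$ are norm null.

Call a sequence $(f_n)$ in $X^*$ *$p$-balanced* if there is a constant $C$ such that, for each $k$,
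$$
\min_{\epsilon_i=\pm1}\Big\|\sum_{i=1}^k\epsilon_if_{n_i}\Big\|\le Ck^{1/p}
\tag{1}
$$
whenever $n_1<\dots<n_k$ and $n_1$ is sufficiently large, depending on $k$. This property passes to subsequences.

**Theorem 2.1.** *Let $(y_n)$ be weakly null in $X$, and let $(f_n)$ be a $p$-balanced sequence in $X^*$, where $p>1$, with $f_n(y_n)=1$ for all $n$. Then for every integer $N>p'$ there is an $N$-homogeneous polynomial $P$ such that $P(y_n)\not\to0$.*

*Proof.* **Step 1: fixing the signs.** Since $(y_n)$ is weakly null, we may pass to a subsequence of the pairs $(y_n,f_n)$ such that $|f_m(y_n)|\le\frac12$ for $m<n$. Further subsequences retain this property.

Colour each sufficiently remote $k$-element set of indices by a choice of signs that achieves (1). Ramsey's theorem gives infinite sets $M_1\supset M_2\supset\cdots$ such that a single choice $\epsilon^k\in\{-1,1\}^k$ works for all $k$-element subsets of $M_k$. Pass to a subsequence whose $k$th index lies in $M_k$. After relabelling,
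$$
\Big\|\sum_{i=1}^k\epsilon^k_if_{n_i}\Big\|\le Ck^{1/p}
\qquad\text{whenever } k\le n_1<\dots<n_k.
\tag{2}
$$

**Step 2: exchanging neighbours.** Put $g_n=f_{2n}-f_{2n-1}$. Let $k\le n_1<\dots<n_k$, and let $\delta_1,\dots,\delta_k$ be arbitrary signs. Name the two integers $2n_i-1$ and $2n_i$ as $u_i$ and $v_i$, in the order for which
$$
\delta_ig_{n_i}=\epsilon_i^k(f_{u_i}-f_{v_i}).
\tag{3}
$$
Both $(u_i)$ and $(v_i)$ are strictly increasing and start at or beyond $k$. Applying (2) to each of them gives
$$
\Big\|\sum_{i=1}^k\delta_ig_{n_i}\Big\|\le2Ck^{1/p}.
$$
Now let $\|x\|\le1$. Take the $\delta_i$ to be the signs of the real parts of the $g_{n_i}(x)$, and then of their imaginary parts. Adding the two estimates, we get
$$
\sum_{i=1}^k|g_{n_i}(x)|\le4Ck^{1/p}
\qquad\text{whenever } k\le n_1<\dots<n_k.
\tag{4}
$$

**Step 3: counting.** Fix $M$. List the numbers $|g_1(x)|,\dots,|g_M(x)|$ in nonincreasing order as $t_1,\dots,t_M$, and put $t_j=0$ for $j>M$. If $2k-1\le M$, then at least $k$ of the $2k-1$ largest numbers have index $n\ge k$, so (4) gives $k\,t_{2k-1}\le4Ck^{1/p}$. Hence $t_{2k}\le t_{2k-1}\le4Ck^{-1/p'}$ for every $k$. Letting $M\to\infty$, we obtain
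$$
\sum_{n=1}^\infty|g_n(x)|^N\le2(4C)^N\sum_{k=1}^\infty k^{-N/p'}<\infty
\qquad(\|x\|\le1).
\tag{5}
$$

**Step 4: the polynomial.** By (5) and Hölder's inequality, $\sum_nc_ng_n(x_1)\cdots g_n(x_N)$ is a bounded $N$-linear form for every $c\in\ell_\infty$. Thus
$$
P_c(x)=\sum_nc_ng_n(x)^N
$$
is an $N$-homogeneous polynomial. The vectors $w_m=\big(g_n(y_{2m})^N\big)_{n\ge1}$ belong to $\ell_1$, and
$$
\|w_m\|_1\ge|g_m(y_{2m})|^N=|1-f_{2m-1}(y_{2m})|^N\ge2^{-N}.
$$
By Schur's theorem, $(w_m)$ is not weakly null. So there is $c\in\ell_\infty$ with $P_c(y_{2m})=\langle c,w_m\rangle\not\to0$. ∎

## 3. Spreading Models and Type

We now read off the results of [FJ]. A bounded sequence $(f_n)$ generates a *spreading model* if the limit
$$
L(a)=\lim_{\substack{n_1\to\infty\\ n_1<\dots<n_k}}\Big\|\sum_{i=1}^ka_if_{n_i}\Big\|
$$
exists for every finite sequence of scalars $a$. The model has an *upper $p$-estimate* if $L(a)\le C\|a\|_p$ for some constant $C$ and all $a$.

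The first statement is [FJ, Theorem 3.3]. No unconditionality is assumed.

**Theorem 3.1.** *Suppose that each normalized weakly null sequence in $X$ has a subsequence admitting biorthogonal functionals in $X^*$ that generate a spreading model with an upper $p$-estimate, for some $p>1$. Then $X$ is $\mathcal P$-Schur. If one value of $p$ serves for all sequences, then $X$ is $\mathcal P_N$-Schur for every $N>p'$.*

*Proof.* Since $L(1,\dots,1)\le Ck^{1/p}$, the functionals satisfy (1) with constant $C+1$ and all signs positive. By Theorem 2.1, a sequence as in Lemma 1.1 cannot exist. ∎

In this case even the two classical facts are unnecessary. The signs in Step 1 are already fixed, and by biorthogonality the polynomial $\sum_ng_n^N$ equals $1$ at every $y_{2m}$.

The results on type, [FJ, Theorem 3.5 and Corollary 3.6], do not have to pass through Theorem 3.1.

**Theorem 3.2.** *If $X^*$ has type $p>1$, then $X$ is $\mathcal P_N$-Schur for every $N>p'$.*

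**Corollary 3.3.** *If $X$ has nontrivial type, then $X$ is $\mathcal P_N$-Schur for all sufficiently large $N$.*

*Proof of 3.2 and 3.3.* Every sequence in the unit ball of $X^*$ is $p$-balanced. In Theorem 3.2 this holds because a minimum is at most an average. In Corollary 3.3 it holds for some $p>1$ by Lemma 3.4 below. Given a normalized weakly null sequence $(y_n)$, choose $f_n$ with $\|f_n\|=f_n(y_n)=1$. Now apply Theorem 2.1 and Lemma 1.1. ∎

**Example.** The bound in [FJ, Theorem 3.5] is printed as $N>p$. This is a misprint for the bound $N>p'$ that its proof gives. Indeed, the dual of complex $\ell_3$ has type $3/2$. If $P$ is $2$-homogeneous on $\ell_3$, choose unimodular $\theta_n$ with $\theta_n^2P(e_n)=|P(e_n)|$. For every finite set $A$,
$$
\sum_{n\in A}|P(e_n)|=\operatorname*{Avg}_{\epsilon_n=\pm1}P\Big(\sum_{n\in A}\epsilon_n\theta_ne_n\Big)\le\|P\|\,|A|^{2/3}.
$$
Thus $P(e_n)\to0$, and $\ell_3$ is not $\mathcal P_2$-Schur.

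Corollary 3.3 used an elementary part of the duality theory of $B$-convex spaces, due to Giesy [Gi] and Pisier [P]. The corresponding fact is quoted in [FJ]. We include the standard argument.

**Lemma 3.4.** *Suppose that $X$ has type $q>1$. Let $\beta_k$ be the supremum of $\min_{\epsilon_i=\pm1}\|\sum_{i=1}^k\epsilon_if_i\|$ over all $f_1,\dots,f_k$ in the unit ball of $X^*$. Then $\beta_k\le Ck^{1/p}$ for some $C$ and some $p>1$.*

*Proof.* Padding with zeros shows that $\beta_k$ is nondecreasing. Choosing signs first within $l$ groups of $k$ functionals, and then for the $l$ resulting sums, shows that $\beta_{kl}\le\beta_k\beta_l$.

Let $T$ be the type constant of $X$. Choose $m$ with $Tm^{1/q}<m/2$, and put $K=2^m$. We claim that $\beta_K\le K-\frac12$. Otherwise there are functionals $f_\sigma$ in the unit ball, indexed by $\sigma\in\{-1,1\}^m$, all of whose signed sums have norm greater than $K-\frac12$. For each $j\le m$ choose a unit vector $x_j$ with
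$$
\sum_\sigma\operatorname{Re}\sigma_jf_\sigma(x_j)>K-\tfrac12 .
$$
The $K$ terms are at most $1$, so each of them exceeds $\frac12$. Applying $f_\sigma$ shows that $\|\sum_j\sigma_jx_j\|>m/2$ for every $\sigma$. This contradicts the type inequality.

Define $p>1$ by $K^{1/p}=K-\frac12$. If $K^{j-1}\le k\le K^j$, then $\beta_k\le\beta_K^{\,j}\le K^{j/p}\le(Kk)^{1/p}$. ∎

Finally, [FJ, Theorem 3.5] also records that type in the dual implies the hypothesis of their criterion. The upper $p$-estimate proved there is an estimate on the spreading model, and we state it in that form. None of the results above depends on it, but it too follows from (3), without Rosenthal's theorem.

**Proposition 3.5.** *If $X^*$ has type $p>1$, then each normalized weakly null sequence in $X$ has a subsequence admitting biorthogonal functionals whose spreading model is unconditional and has an upper $p$-estimate.*

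*Proof.* A normalized weakly null sequence has a basic subsequence $(y_n)$ [D, Chapter V]. It therefore has biorthogonal functionals $f_n\in X^*$ with $B=\sup\|f_n\|<\infty$. Every bounded sequence has a subsequence generating a spreading model [BS 1], so we may assume that $L$ exists for $(f_n)$.

The functionals $g_n=f_{2n}-f_{2n-1}$ are biorthogonal to $(y_{2n})$. They generate the model
$$
G(a)=L(-a_1,a_1,\dots,-a_k,a_k).
$$
Use (3) with all $\delta_i=1$ and with arbitrary signs $\epsilon_i$ in place of $\epsilon_i^k$. Multiplying by $a_i$, summing and passing to the limit gives $G(a)\le2L(\epsilon_1a_1,\dots,\epsilon_ka_k)$. Averaging over the signs yields $G(a)\le2TB\|a\|_p$, where $T$ is the type constant of $X^*$.

Unconditionality follows as in [BS 2]. Fix $j$ and $r$. In a remote and widely spaced sum $\sum_ia_ig_{n_i}$, replace $g_{n_j}$ by $f_{s+1}-f_s$ for $r$ consecutive values of $s$, keeping all indices remote and in order. Each of the $r$ resulting vectors has norm $G(a)+o(1)$. In their average, the $j$th term telescopes to a vector of norm at most $2B|a_j|/r$. Letting the indices and then $r$ tend to infinity, we see that replacing $a_j$ by zero does not increase $G(a)$. ∎
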